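# Drawings of Trees and Triangulations with Few Segments in Small Area

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dujmović, Eppstein, Suderman, and Wood [*Comput. Geom.*, 2007] proved that a tree with $\vartheta$ vertices of odd degree has a planar straight-line drawing consisting of $\vartheta/2$ segments, and that this number is optimal. The smallest grid known to support such drawings has quasi-polynomial size. We show that a $7n\times 7n$ grid suffices for every $n$-vertex tree and that $\Omega(n^2)$ area is sometimes necessary. We also draw every $n$-vertex 4-connected triangulation with at most $2n-2$ segments on a grid of polynomial size. The previous bound was $9n/4-O(1)$ segments, even with unrestricted coordinates.

## 1 Introduction

A path whose edges are collinear is perceived as a single object. The number of such objects, called *segments*, is therefore a standard measure of the visual complexity of a drawing [12]. Its study goes back to Dujmović, Eppstein, Suderman, and Wood [4]. They proved that the minimum number of segments for a tree is exactly $\vartheta/2$, where $\vartheta$ is the number of vertices of odd degree. They also showed that $5n/2$ segments suffice for $n$-vertex 3-connected planar graphs, and that some triangulations need $2n-O(1)$. Durocher and Mondal [5] lowered the upper bound to $7n/3-O(1)$ for triangulations and to $9n/4-O(1)$ for 4-connected triangulations.

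None of these constructions comes with a polynomial bound on the area, which is the other classical measure of the quality of a drawing [3]. Hültenschmidt, Kindermann, Meulemans, and Schulz [9] studied the two measures together. They drew trees with about $3n/4$ segments in $O(n^{3.58})$ area, and with the optimal number of segments on a quasi-polynomial grid. Kindermann, Mchedlidze, Schneck, and Symvonis [10] reduced the area for $3n/4$ segments to $n^2$. They also drew 3-connected planar graphs with $8n/3-O(1)$ segments in $O(n^3)$ area. To the best of our knowledge, it has remained open whether every tree can be drawn with the optimal number of segments in polynomial area.

There are two obstacles. First, a segment with $k$ edges spans at least $k$ copies of an integer vector, so giving a subtree an unusual direction stretches it. Second, the edges at a vertex must leave in opposite pairs, so the subtrees cannot all be pushed to one side. A recursive construction has to pay for both effects at every level.

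**Our contributions.** We settle the question with a tight bound. Every $n$-vertex tree has a drawing with $\vartheta/2$ segments on a $7n\times7n$ grid, and some trees require $\Omega(n^2)$ area in every such drawing. Thus the optimal number of segments costs asymptotically no more area than the $3n/4$ segments of [10]. For comparison, near-linear area is possible when segments are not counted [2].

We then show that every 4-connected triangulation has a drawing with at most $2n-2$ segments on an $O(n^9)\times O(n^9)$ grid. This improves on [5] even if the grid is disregarded. We do not prove that this second bound is tight.

The algorithm for trees adapts parts of the approach of Bekos, Da Lozzo, Frati, Liotta, and Symvonis [1] to convex drawings of outerplanar graphs. That work selects a path that leaves only small subgraphs behind, lays it out along grid lines, and attaches recursively drawn subgraphs by stretchable connections. To control angles, it uses slopes of the form $1/a$, gives each subgraph an interval proportional to its size, and reuses slopes on opposite sides of a face.

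For trees, we reuse each slope $1/a$ on opposite sides of a *vertex*. Heavy paths [13] already appear in [9]. What is new is an asymmetric bounding box, together with a placement rule under which the recursion loses no constant factor. For triangulations, we hand out intervals of *positions* along straight paths. Splitting a convex polygon along a straight path is a classical technique (see, e.g., [6]), and our choice of dyadic positions follows the alphabetic codes of Gilbert and Moore [7]. The new ingredient is a balanced choice of the paths.

Section 2 contains definitions and the area lower bound. Sections 3 and 4 treat trees and triangulations, respectively. Section 5 lists open problems.

## 2 Preliminaries

All drawings are planar and straight-line. A *grid drawing* has its vertices at integer points. It is *on a $w\times h$ grid* if it lies in an axis-parallel rectangle with side lengths $w$ and $h$. Its *area* is that of the smallest such rectangle.

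Two edges are *aligned at* a common end-vertex $v$ if they leave $v$ in opposite directions. A *segment* is a maximal path in which consecutive edges are aligned. The segments partition the edges, and a segment with $k$ edges contains $k-1$ aligned pairs. This gives the following.

**Observation 1.** *A drawing with $e$ edges and $p$ aligned pairs has $e-p$ segments. In particular, it has at least $\vartheta/2$ segments, with equality if and only if every vertex $v$ has $\lfloor \deg(v)/2\rfloor$ aligned pairs.*

The next theorem shows which area we should aim for.

**Theorem 2.** *For every $n\ge5$, there is an $n$-vertex tree for which every grid drawing with $\vartheta/2$ segments has area $\Omega(n^2)$.*

*Proof.* Attach to one vertex four paths, each with at least $k=\lfloor (n-1)/4\rfloor$ edges. Then $\vartheta=4$. In a drawing with two segments, each segment consists of two of the paths, and the segments cross at the central vertex. Let $d_1$ and $d_2$ be shortest non-zero integer vectors in their directions. Each edge of the $i$-th segment is an integer multiple of $d_i$. Hence the quadrilateral having the two segments as diagonals has area at least $\frac12(2k)^2|\det(d_1,d_2)|\ge 2k^2$. ∎

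A *triangulation* is a simple plane graph all of whose faces are triangles. In a 4-connected triangulation, every 3-cycle bounds a face.

## 3 Trees

Our main result matches the bound of Theorem 2.

**Theorem 3.** *Every $n$-vertex tree with $n\geq 2$ has a grid drawing with $\vartheta/2$ segments on a $7n\times7n$ grid.*

Let $T$ be a tree with $m$ vertices, rooted at $r$. A *boxed drawing* of $T$ is a grid drawing with the following properties.

- **P.1** It lies in the open rectangle $(0,7m)\times(-3m,4m)$.
- **P.2** The root $r$ lies on the $x$-axis, and the half-line going left from $r$ meets the drawing only at $r$. We call this half-line the *stem*.
- **P.3** Counting the stem as an edge incident to $r$, at every vertex all incident edges but at most one belong to aligned pairs.

We show by induction on $m$ that every rooted tree has a boxed drawing. Theorem 3 then follows from Observation 1 by rooting the tree at a leaf.

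The *heavy path* of $T$ starts at $r$ and repeatedly moves to a child with a largest subtree, until it reaches a leaf. For a vertex $v$ on this path, the subtrees rooted at its children off the path are its *light subtrees*. Let $m_1\ge m_2\ge\dots$ be their sizes, padded with zeros, and let $s_v=\sum_j m_j$. If $v$ has a light subtree, then the subtree of the next vertex on the path has at least $m_1$ vertices. Hence

$$m_1+s_v\le m. \tag{1}$$

By induction, all light subtrees have boxed drawings. We combine them in three steps.

**Step 1: fans.** Let $F_0,F_1,\dots$ be rooted trees with boxed drawings and with sizes $\mu_0\ge\mu_1\ge\dots$, again padded with zeros. We arrange them above the $x$-axis and join their roots to the origin. Set

$$\sigma_0=0,\qquad \sigma_{2a-1}=a,\qquad \sigma_{2a}=-a\qquad(a\ge1).$$

The tree $F_i$ will be placed along the line $\lambda_i\colon x=\sigma_i y$, between the heights $y_i$ and $t_i=y_i+7\mu_i$, where

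$$
\begin{aligned}
y_i&=4\mu_i+3\mu_{i+2} &&\text{for } i\ge3,\\
y_i&=3\mu_i+14\mu_{i+2} &&\text{for } i\in\{1,2\},\\
y_0&=\max\{t_2,\ \min\{t_1,\ 3\mu_0+3\mu_1\}\}.
\end{aligned}
$$

Roughly speaking, each tree is lifted far enough to clear the smaller trees on flatter lines.

Let $\varepsilon_i=1$ for odd $i$ and $\varepsilon_i=-1$ for even $i$. We apply to the drawing of $F_i$ the affine map

$$(x,y)\mapsto\bigl(\sigma_i(x+y_i)+\varepsilon_i y,\ x+y_i\bigr).$$

This map is invertible and sends integer points to integer points. It sends the $x$-axis to $\lambda_i$, and the rectangle of P.1 to the open parallelogram

$$B_i=\{(x,y): y_i<y<t_i,\ -3\mu_i<\varepsilon_i(x-\sigma_i y)<4\mu_i\}.$$

The origin is the image of the point $(-y_i,0)$ of the stem. So the edge from the origin to the root of $F_i$ runs along the image of the stem and takes over its role in P.2 and P.3. We call the resulting drawing the *fan* of $F_0,F_1,\dots$

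**Step 2: the light subtrees of a vertex.** For each vertex $v$ on the heavy path, we build two fans with $v$ as their origin.

- The *upper fan* uses the light subtrees of odd rank, so $\mu_i=m_{2i+1}$.
- The *lower fan* uses those of even rank, so $\mu_i=m_{2i+2}$. It is then rotated by $180^\circ$ about $v$.

The edges to the subtrees of ranks $2i+1$ and $2i+2$ both lie on $\lambda_i$, hence they are aligned at $v$.

**Step 3: the heavy path.** Below we define integers $L_v,R_v\ge 0$ such that the two fans extend at most $L_v$ to the left of $v$ and at most $R_v$ to its right. Starting at $x=0$, we give the vertices of the heavy path consecutive vertical slabs, in their order along the path. The slab of $v$ has width $L_v+R_v+2$. We place $v$ on the $x$-axis, at distance $L_v+1$ from the left side of its slab, and attach its fans.

This completes the construction. We first check that it creates no crossings.

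**Lemma 4.** *A fan is planar. Except for the origin, it lies in the region $0<y<\max\{t_0,t_1\}$. It also lies in the strip $-L\le x\le R$, where*

$$R=\max\Bigl\{3\mu_0,\ \max_{a\ge1}\,(a\,t_{2a-1}+4\mu_{2a-1})\Bigr\},\qquad L=\max\Bigl\{4\mu_0,\ \max_{a\ge1}\,(a\,t_{2a}+4\mu_{2a})\Bigr\}.$$

*Proof.* For each $i$ with $\mu_i>0$, let $Z_i$ be the union of $B_i$ and the part of $\lambda_i$ with $0<y<t_i$. Apart from the origin, $F_i$ and the edge to its root lie in $Z_i$. We show that these sets are pairwise disjoint.

Let $j$ be odd. Since $y_j\ge3\mu_j$, every point of $Z_j$ satisfies

$$x>\sigma_jy-3\mu_j\qquad\text{and}\qquad x>(\sigma_j-1)y. \tag{2}$$

By the second inequality, $Z_j$ lies in $x>0$. It also misses $\lambda_0$ and every $\lambda_i$ with $i<j$ odd. We next show that it misses $B_i$ for every odd $i<j$.

- If $i\ge3$, then on $B_i$ we have $x<\sigma_iy+4\mu_i$ and $y>4\mu_i+3\mu_j$. Hence $x<(\sigma_i+1)y-3\mu_j\le\sigma_jy-3\mu_j$, which is incompatible with (2).
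- If $i=1$, then $t_j\le14\mu_j\le14\mu_3\le y_1$, so $B_1$ lies above $Z_j$.

The sets with even index $j\ge2$ are treated in the same way after reflection in the $y$-axis. They lie in $x<0$, are pairwise disjoint, and satisfy $t_j\le t_2$.

It remains to consider $B_0$. Since $y_0\ge t_2$, it lies above all other sets of even index. If $y_0\ge t_1$, it also lies above all sets of odd index. Otherwise $y_0\ge3\mu_0+3\mu_1$. Then, for odd $j$, every point of $B_0$ satisfies $x<3\mu_0<y-3\mu_1\le\sigma_jy-3\mu_j$, which is again incompatible with (2).

The inequalities above also show that $t_j\le\max\{t_0,t_1\}$ for all $j$. The bounds on $x$ follow from the definition of $B_i$. ∎

Let $L^{\uparrow},R^{\uparrow}$ and $L^{\downarrow},R^{\downarrow}$ be the values of Lemma 4 for the upper and the lower fan of $v$, before the rotation. In Step 3 we use

$$L_v=\max\{L^{\uparrow},R^{\downarrow}\},\qquad R_v=\max\{R^{\uparrow},L^{\downarrow}\}.$$

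To bound the size of the fans, it suffices to consider light subtrees of equal size. Indeed, let $N_j$ be the sequence of $j$ ones followed by zeros. Then $(m_1,m_2,\dots)=\sum_{j\ge1}(m_j-m_{j+1})N_j$, and all coefficients are non-negative. Suppose that $\varphi$ is a sum of maxima of linear forms and that $\psi$ is linear. Since $\varphi$ is subadditive and positively homogeneous,

$$\varphi(N_j)\le\psi(N_j)\ \text{ for all } j\ge1\quad\Longrightarrow\quad\varphi(m_1,m_2,\dots)\le\psi(m_1,m_2,\dots). \tag{3}$$

**Lemma 5.** *Every point of the two fans of $v$ satisfies $-3m<y<4m$.*

*Proof.* By Lemma 4 and the definition of $y_0$, the height of a fan is less than the largest of

$$t_1,\qquad 7\mu_0+t_2,\qquad 7\mu_0+\min\{t_1,\ 3\mu_0+3\mu_1\},$$

where $t_1=10\mu_1+14\mu_3$ and $t_2=10\mu_2+14\mu_4$. We bound the minimum by a weighted average of its two arguments. The weight of $t_1$ is $2/3$ for the upper fan and $1/3$ for the lower fan. This gives the six linear forms in the table below.

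By (1), it is enough to bound the first three by $4(m_1+s_v)$ and the last three by $3(m_1+s_v)$. At $N_j$ these bounds equal $4(j+1)$ and $3(j+1)$. By (3), we only need to check the indices $j$ at which the value of a form increases.

| Fan | Form | $j$ | Value at $N_j$ | Bound |
|---|---|---|---|---|
| upper | $10m_3+14m_7$ | $3,\ 7$ | $10,\ 24$ | $16,\ 32$ |
| upper | $7m_1+10m_5+14m_9$ | $1,\ 5,\ 9$ | $7,\ 17,\ 31$ | $8,\ 24,\ 40$ |
| upper | $8m_1+\frac{23}{3}m_3+\frac{28}{3}m_7$ | $1,\ 3,\ 7$ | $8,\ \frac{47}{3},\ 25$ | $8,\ 16,\ 32$ |
| lower | $10m_4+14m_8$ | $4,\ 8$ | $10,\ 24$ | $15,\ 27$ |
| lower | $7m_2+10m_6+14m_{10}$ | $2,\ 6,\ 10$ | $7,\ 17,\ 31$ | $9,\ 21,\ 33$ |
| lower | $9m_2+\frac{16}{3}m_4+\frac{14}{3}m_8$ | $2,\ 4,\ 8$ | $9,\ \frac{43}{3},\ 19$ | $9,\ 15,\ 27$ |

Every value is at most its bound. ∎

**Lemma 6.** *We have $L_v+R_v\le7s_v$.*

*Proof.* The quantities $L$ and $R$ do not involve $y_0$, so they are maxima of linear forms. By (3), it suffices to show that $L_v+R_v\le7j$ at $N_j$.

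Consider a fan of $q$ trees of size one, and let $c=\lfloor q/2\rfloor$. The term of $R$ with $a=1$ is $14\mu_1+14\mu_3$, which is at most $14c$. For $a\ge2$, the term is $(11a+4)\mu_{2a-1}+3a\mu_{2a+1}$. It equals $14a+4$ if $a<c$, it equals $11c+4$ if $a=c$, and it vanishes if $a>c$. In each case it is at most $14c$. The same computation applies to $L$, so

$$R\le\max\{3,\ 14\lfloor q/2\rfloor\},\qquad L\le\max\{4,\ 14\lfloor (q-1)/2\rfloor\}.$$

Both values are zero if $q=0$.

At $N_j$, the upper fan has $q=\lceil j/2\rceil$ and the lower fan has $q=\lfloor j/2\rfloor$. For $j=1,2,3$, the sum $L_v+R_v$ is thus at most $7$, $8$, and $18$, respectively. For $j\ge4$, we get $L_v\le14\lfloor j/4\rfloor$ and $R_v\le14\lfloor (j+1)/4\rfloor$. Their sum is at most $14\lfloor j/2\rfloor\le7j$. ∎

*Proof of Theorem 3.* We verify that the construction yields a boxed drawing. This includes the base case $m=1$, in which there are no fans.

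Each fan is planar by Lemma 4 and meets the $x$-axis only at its origin. Fans of different vertices lie in the interiors of different slabs. Hence the drawing is planar and satisfies P.2.

By Lemma 6, the total width of the slabs is at most $\sum_v(7s_v+2)\le7\sum_v(s_v+1)=7m$, where $v$ ranges over the heavy path. Together with Lemma 5, this proves P.1.

Finally, consider a non-leaf vertex of the heavy path. Its parent edge, or the stem, is aligned with the next edge of the path. The edges to its light subtrees are aligned in pairs, except possibly for the last one. The last vertex of the path has only one incident edge. At all remaining vertices P.3 holds by induction, since affine maps preserve alignment. ∎

## 4 Four-Connected Triangulations

We now turn to triangulations, where we recurse along straight paths in a different way.

**Theorem 7.** *Every $n$-vertex 4-connected triangulation has a grid drawing with at most $2n-2$ segments on an $O(n^9)\times O(n^9)$ grid.*

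Let $G$ be such a triangulation. We will create an aligned pair at all vertices but four. As $G$ has $3n-6$ edges, Observation 1 then gives at most $(3n-6)-(n-4)=2n-2$ segments.

### 4.1 Cells and Cuts

A *cell* consists of a cycle of $G$ other than the outer triangle, together with the vertices and edges inside it. We call the latter *inner*. We require two conditions.

- **C.1** The cycle is drawn as a convex polygon, possibly with angles of $180^\circ$. Its maximal straight pieces are the *sides* of the cell, and their endpoints are the *corners*.
- **C.2** No inner edge joins two vertices on a common side.

A *cut* of a cell is an induced path of the cell whose end-vertices are on the boundary but not on a common side, and whose edges and remaining vertices are inner. A *chord* is an inner edge joining two boundary vertices. By C.2, every chord is a cut.

To *draw* a cut, we place its inner vertices, in order, at distinct interior points of the straight-line segment between its ends. This splits the polygon into two convex polygons. Each of their sides is the cut itself or part of an old side. Since the cut is induced, both parts are again cells. Their corners are the two ends of the cut and the old corners they contain. In particular, the corners do not depend on where the inner vertices of the cut are placed.

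### 4.2 Balanced Cuts

We find good cuts by intersecting a rectangular dual with straight lines.

**Theorem 8** (Koźmiński and Kinnen [11]; see also [8])**.** *Let $H$ be a plane graph whose outer face is a 4-cycle $(W,N,E,S)$, whose other faces are triangles, and in which every 3-cycle bounds a face. Then an axis-parallel box can be partitioned into axis-parallel rectangles, one for each internal vertex of $H$, so that:*

1. *two rectangles share a boundary piece of positive length if and only if their vertices are adjacent; and*
2. *a rectangle touches the left, top, right, or bottom of the box if and only if its vertex is adjacent to $W$, $N$, $E$, or $S$, respectively.*

**Lemma 9.** *Consider a cell with no chords and with $m\ge1$ inner vertices. There is a set of cuts, all edge-disjoint subpaths of one path, such that every connected component induced by the inner vertices not on these cuts has at most $5m/6$ vertices.*

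*Proof.* Choose three corners $A,B,C$. They divide the boundary into the *left arc* $AB$, the *bottom arc* $BC$, and the *right arc* $CA$. Every side lies in one of these arcs.

Add a 4-cycle $(W,N,E,S)$ around the cell. Join $W$, $S$, and $E$ to all vertices of the left, bottom, and right arc, respectively, and join $N$ to $A$. The cell has no chords, and every 3-cycle of $G$ bounds a face. Hence every 3-cycle of the new graph bounds a face, and Theorem 8 applies. We identify the vertices of the cell with their rectangles. The inner vertices are those that do not touch the boundary of the box.

Call an axis-parallel line *generic* if it contains no side of a rectangle. The rectangles met by a generic line form an induced path. For every non-empty set of rectangles and either direction, some generic line meets one of them and has at most half of them entirely on each side. To find it, take a line close to the median of their centers.

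Let $\ell$ be such a vertical line for the set of inner vertices. The path along $\ell$ starts and ends at boundary vertices. A *piece* is a subpath that has boundary vertices at its ends and one or more vertices in between, all of them inner. Its *gap* is the closed interval of heights between its two end rectangles. Distinct pieces have disjoint gaps.

A piece is *left* if both its ends are on the left arc, and *right* if both are on the right arc. Only the lowest rectangle on $\ell$ is on the bottom arc. Hence a piece that is neither left nor right is a cut.

Both ends of a left piece extend from the left side of the box to beyond $\ell$. This has the following consequence.

$(\ast)$ *If a rectangle has a point to the left of $\ell$ at a height interior to the gap of a left piece, then all its heights lie in that gap.*

Let $\mathcal L$ be the set of inner vertices that have such a point. It contains the inner vertices of all left pieces. Define $\mathcal R$ symmetrically. We distinguish two cases.

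**Case 1: $|\mathcal L|\le m/3$ and $|\mathcal R|\le m/3$.** We take as cuts all pieces that are neither left nor right. Let $X$ be the set of inner vertices entirely to the left of $\ell$ and not in $\mathcal L$. Let $Y$ be the set of those entirely to the right of $\ell$ and not in $\mathcal R$. The inner vertices not on the cuts are those in $X\cup Y\cup\mathcal L\cup\mathcal R$.

No edge joins $X$ to $Y$, since $\ell$ separates them. No edge joins $\mathcal L$ to $\mathcal R$, since their heights lie in disjoint gaps. No edge joins $\mathcal L$ to $X$, since the end rectangles of the left pieces separate $X$ from the gaps of these pieces. Symmetrically, no edge joins $\mathcal R$ to $Y$. Thus every component lies in $X\cup\mathcal R$ or in $Y\cup\mathcal L$, and has at most $m/2+m/3$ vertices.

**Case 2: $|\mathcal L|>m/3$** (the case $|\mathcal R|>m/3$ is symmetric). Let $h$ be a generic horizontal line that meets a rectangle of $\mathcal L$ and has at most $|\mathcal L|/2$ of them entirely on each side. Its height is interior to the gap of a left piece. Let $p$ be the leftmost rectangle on $h$. By $(\ast)$, it touches neither the top nor the bottom of the box. So $p\notin\{A,B\}$, and $p$ lies on the left arc only.

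Let $p'$ be the next boundary vertex along $h$. It is not on the left arc. We claim that $p'$ lies entirely to the right of $\ell$. Otherwise, by $(\ast)$, it touches neither the top nor the bottom, so it touches the right side of the box. Then $\ell$ meets $p'$ inside a gap, where it meets only inner vertices, a contradiction.

Let $Q$ be the path along $h$ from $p$ to $p'$. It contains every vertex of $\mathcal L$ met by $h$, and its ends are not on a common arc. Hence $Q$ is a cut, and we take it as the only one.

Consider a curve that follows $h$ from the left side of the box into $p'$, and then runs inside $p'$ to the boundary of the box. It meets only rectangles of $Q$. In the part of the box to the left of $\ell$, it separates the points above $h$ from those below $h$. Therefore no component contains both a vertex of $\mathcal L$ above $h$ and one below $h$. Each component thus has at most $m-|\mathcal L|/2<5m/6$ vertices. ∎

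### 4.3 Placing the Vertices on the Grid

We draw $G$ in rounds. Let $(a,b,c)$ be the outer triangle and let $(a,b,z)$ be the internal face incident to the edge $(a,b)$. In round $0$, we place $a,b,c,z$ at $(0,0),(3,0),(0,3),(1,1)$, respectively.

In round $1$, we draw a shortest path from $z$ to $c$ in $G-\{a,b\}$ along the straight-line segment between its ends. This path is induced, so it splits the outer triangle, together with the edges $(a,z)$ and $(b,z)$, into three cells. We then draw all chords.

In each later round, we apply Lemma 9 to every cell that has inner vertices, draw the resulting cuts, and again draw all chords. The cuts of one cell can be drawn one after another. Indeed, none of them contains both ends of another, so each is still a cut of the subcell containing it.

In a cell without chords, the inner vertices induce a connected graph. This holds because the faces of the cell are connected through inner edges, each inner edge has an inner end-vertex, and the vertices of a face are pairwise adjacent. By Lemma 9, each round after round $1$ therefore reduces the maximum number of inner vertices of a cell by a factor of at least $6/5$. So $G$ is completely drawn after $D\le2+\log_{6/5}n$ rounds.

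Call the path of round $1$, and every cut other than a chord, an *ear*. Every vertex $v\notin\{a,b,c,z\}$ is an interior vertex of exactly one ear, so it has an aligned pair. Let $\rho(v)$ be the round in which a vertex $v$ is placed. The ends of an ear are placed in earlier rounds than its interior vertices.

As noted in Section 4.1, the choice of the ears does not depend on the positions of their interior vertices. We may thus fix all ears first and choose the positions afterwards.

**Lemma 10.** *The positions can be chosen so that all coordinates are multiples of $1/K$, where $K\le2n\cdot4^D$ is a power of two.*

*Proof.* Define weights of vertices and ears, in decreasing order of rounds, by

$$w(v)=1+\sum_{Q:\ v\text{ is an end of }Q}w(Q),\qquad w(Q)=\sum_{u\text{ interior to }Q}w(u).$$

Then $w(v)$ counts the sequences $v=u_0,u_1,\dots,u_k$, with $k\ge0$, in which $u_{i-1}$ is an end of the ear having $u_i$ in its interior. Such a sequence has $k\le D$. Reading it backwards, there are at most $n$ choices for $u_k$ and two choices at each further step. Hence $w(v)\le M$, where $M=n\,2^{D+1}$.

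Consider an ear $Q$ with ends $p$ and $p'$. Divide $(0,1)$ into consecutive open intervals, one for each interior vertex $u$ in the order along $Q$, where the interval of $u$ has length $w(u)/w(Q)$. Let $q_u$ be the smallest power of two larger than $w(Q)/w(u)$, so that $q_u\le2w(Q)/w(u)$. The interval of $u$ is longer than $1/q_u$, so it contains a multiple $\tau_u$ of $1/q_u$. We place $u$ at $(1-\tau_u)p+\tau_up'$. These points are distinct and in the correct order.

Let $\delta(v)$ be the smallest power of two whose product with each coordinate of $v$ is an integer. We show by induction on $\rho(v)$ that

$$\delta(v)\le 2^{\rho(v)}M/w(v).$$

In round $0$ we have $\delta(v)=1$, and the claim holds. Now let $u$ be interior to $Q$. Both ends of $Q$ have weight at least $w(Q)$, so

$$\delta(u)\le q_u\max\{\delta(p),\delta(p')\}\le\frac{2w(Q)}{w(u)}\cdot\frac{2^{\rho(u)-1}M}{w(Q)}=\frac{2^{\rho(u)}M}{w(u)}.$$

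The largest value $K$ of $\delta$ is a multiple of all the others, and $K\le2^DM=2n\cdot4^D$. ∎

*Proof of Theorem 7.* The drawing is planar, since each step splits a convex polygon along a straight-line segment through its interior. It has an aligned pair at $n-4$ vertices, hence at most $2n-2$ segments. Scaling it by $K$ gives a grid drawing on a $3K\times3K$ grid. Since $\log_{6/5}4<8$, we have $K\in O(n^9)$. ∎

## 5 Conclusions

We determined the worst-case area of grid drawings of trees with the minimum number of segments, which is $\Theta(n^2)$. We also lowered the number of segments known to suffice for 4-connected triangulations to $2n-2$, and achieved this number on a polynomial grid. The following questions remain.

- Our algorithm for trees reorders the children of each vertex. What area is needed if a planar embedding is prescribed?
- The drawings of trees in [4] minimize the number of slopes as well as the number of segments. Can both minima be attained in $O(n^2)$ area?
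- Does every triangulation have a drawing with $2n+O(1)$ segments? Our argument stops at separating triangles, since a cell bounded by a 3-cycle has no cut.
- We did not try to optimize the exponent in Theorem 7. Are $2n+O(1)$ segments compatible with quadratic area for 4-connected triangulations?
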